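\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{A small essential spectral radius forces uniform hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\p}[1]{\left(#1\right)}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\nc}[1]{\|#1\|_{\mathrm{nc}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ress}{r_{\mathrm{ess}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
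\newtheorem{rmq}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
The transfer operator of a smooth expanding map or Anosov diffeomorphism has arbitrarily small essential spectral radius on well-chosen spaces. We prove a converse, for Banach spaces of distributions on which multiplication by a smooth function is controlled, up to compact errors, by its supremum. If the essential spectral radius on one such space is below an explicit threshold, then the support of every invariant measure is uniformly hyperbolic. The threshold is optimal. In particular, among volume-preserving diffeomorphisms, the existence of such a space characterizes the Anosov ones.
\end{abstract}

\medskip

J\'ez\'equel proved in \cite{Jez} that every $\cC^\infty$ expanding map of the circle has a transfer operator which is compact on a suitable Hilbert space. This is the extreme form of the principle behind the theory of Ruelle resonances: for a smooth uniformly hyperbolic system, a good choice of space pushes the essential spectrum as close to $0$ as one wishes. The principle is due to Ruelle \cite{Rue} for expanding maps, and was extended to Anosov diffeomorphisms by means of anisotropic spaces \cite{BKL,GL,BT,FRS} (see also \cite{Bal}). Since there is so much freedom in the design of the space, one may hope to extend it to partially hyperbolic or non-uniformly hyperbolic maps. We show that, for a large and natural class of spaces, this is impossible.

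Let $f$ be a $\cC^\infty$ local diffeomorphism of a closed connected Riemannian manifold $M$ of dimension $d$. Its transfer operator
\begin{equation*}
\cL \varphi(x) = \sum_{y : f(y) = x} \frac{\varphi(y)}{|\det D_y f|}
\end{equation*}
is the transpose of $\psi \mapsto \psi \circ f$, and hence acts on distributions. For a bounded operator $A$ on a Banach space, let $\nc{A}$ be the infimum of the $\epsilon > 0$ such that the image of the unit ball is covered by finitely many balls of radius $\epsilon$. This quantity is submultiplicative and does not exceed the distance from $A$ to the compact operators. The essential spectral radius is $\ress(A) = \lim \nc{A^n}^{1/n}$, by \cite{Nus}.

We call a Banach space $\cB$ \emph{admissible} if $\cC^\infty(M) \subset \cB \subset \mathcal{D}'(M)$ with continuous inclusions, and if $\cB$ is preserved by $\cL$ and by multiplication by smooth functions. We call it \emph{local} if moreover there is $C>0$ such that, for every $g \in \cC^\infty(M)$, the operator of multiplication by $g$ satisfies
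\begin{equation}\label{eqlocal}
\nc{g} \leq C \sup |g|.
\end{equation}
The spaces $L^p$, $\cC^k$ and $H^k$ are local by the Leibniz rule. So are the anisotropic Sobolev spaces of \cite{FRS}.

If $\nu$ is an ergodic invariant probability measure, we write $\chi_1(\nu) \geq \dots \geq \chi_d(\nu)$ for its Lyapunov exponents and $\chi^+(\nu)$ for the sum of the positive ones. If $X$ is a compact invariant set, $\chi^+(X)$ denotes the supremum of $\chi^+(\nu)$ over the ergodic measures carried by $X$.

\begin{thm}\label{thmanosov}
Let $f$ be a $\cC^\infty$ diffeomorphism of $M$ that preserves a volume, or more generally a probability measure with full support. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $f$ is Anosov;
\item for every $\epsilon > 0$, there is a local Hilbert space on which $\ress(\cL) < \epsilon$;
\item there is a local Banach space on which $\ress(\cL) < e^{-\chi^+(M)}$.
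\end{enumerate}
\end{thm}

The implication from (i) to (ii) comes from \cite{FRS}. What is new is that (iii) implies (i). Thus the infimum of $\ress(\cL)$ over all local spaces is either $0$ or at least $e^{-\chi^+(M)}$. This implication is a particular case of a statement that requires neither invertibility nor an invariant volume.

We call a compact set $X = f(X)$ \emph{hyperbolic} if there are $C > 0$ and $\lambda > 1$ such that, along every full orbit $(x_i)_{i \in \Z}$ in $X$, there is a $Df$-invariant splitting $T_{x_i} M = E^u_i \oplus E^s_i$ with $\n{Df^n|_{E^s_i}} \leq C \lambda^{-n}$ and $\n{(Df^n|_{E^u_i})^{-1}} \leq C \lambda^{-n}$ for all $n \geq 0$.

\begin{thm}\label{thmsupport}
Let $f$ be a $\cC^\infty$ local diffeomorphism of $M$ and let $X$ be the support of an invariant probability measure. If $\ress(\cL) < e^{-\chi^+(X)}$ on some local Banach space, then $X$ is hyperbolic.
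\end{thm}

The threshold is optimal: for every $s > 0$ we give an example in which $X$ is not hyperbolic, $\chi^+(X) = s$ and $\ress(\cL) = e^{-s}$. Some assumption on the space is also needed, as non-hyperbolic toral automorphisms show. Both theorems will follow from Theorem \ref{thmquant}, which applies to all admissible spaces, local or not.

Let us compare with earlier work. Mather \cite{Mat} characterized Anosov diffeomorphisms by the spectrum of their action on continuous vector fields. There, the space is fixed and the operator contains the derivative of $f$. Here the operator is scalar and the space is unknown. For expanding maps, the essential spectral radius on H\"older spaces was computed in \cite{CI,GuL}. Lower bounds that hold on whole classes of Banach spaces were obtained in \cite{BCJ,BCC,BS}, where they are caused by discontinuities of the map or of the observables. The closest converse that we know of is due to Bomfim and Carneiro \cite{BC}. They show that a transitive non-invertible local diffeomorphism of the circle which is not expanding has no spectral gap on H\"older, smooth or bounded variation functions. In higher dimension, quasi-compactness does hold for some partially hyperbolic maps \cite{Tsu,TZ}, so a converse has to involve the size of the essential spectral radius.

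Since $\cB$ has no microlocal structure, we cannot test $\cL$ on wave packets. We use positivity instead. A small essential spectral radius implies that the norm of $\cL^n$, localized along an orbit, is controlled by volumes of dynamical balls. For typical orbits, these volumes can be estimated by the method of Ma\~n\'e's proof of Pesin's formula \cite{Man}. Norms, unlike volumes, are submultiplicative, so that the estimate spreads from typical orbits to \emph{all} orbits. The outcome is a uniform upper bound resembling the volume lemma of Bowen and Ruelle \cite{BR}. Finally, we show that any lack of uniform hyperbolicity produces a dynamical ball whose volume violates this bound.

The localized norms are introduced in \S \ref{secnorms} and estimated along typical orbits in \S \ref{sectyp}. Volumes of dynamical balls are studied in \S \ref{secvol}, and the theorems are proved in \S \ref{sechyp}. In \S \ref{secex} we give examples and indicate what remains open.

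\section{Admissible spaces and localized norms}\label{secnorms}

We fix an admissible space $\cB$, with norm $\n{\cdot}$. By the closed graph theorem, $\cL$ and the multiplications by smooth functions are bounded on $\cB$, and there are $C > 0$ and an integer $r \geq 1$ such that
\begin{equation}\label{eqmodule}
\n{g u} \leq C \n{g}_{\cC^{r-1}} \n{u} \quad \textrm{for all } g \in \cC^\infty(M) \textrm{ and } u \in \cB.
\end{equation}
We fix any such $r$, and normalize the $\cC^r$ norm so that $\n{1}_{\cC^r}=1$. For $R \geq 1$, let $\cG_R$ be the set of smooth functions $g : M \to [0,1]$ with $\n{g}_{\cC^r} \leq R$. Define
\begin{equation*}
\cR_r(\cB) = \sup_{R \geq 1} \ \lim_{n \to + \infty} \ \sup_{g_0,\dots,g_{n-1} \in \cG_R} \nc{\cL g_{n-1} \cdots \cL g_1 \cL g_0}^{1/n}.
\end{equation*}
The limit exists by submultiplicativity. This is the essential spectral radius of $\cL$ in the presence of time-dependent weights. It is bounded by the contraction rate in any Lasota--Yorke inequality that holds for such weights with a rate independent of $R$. The product above is $\cL^n G_{0,n}$, where we write
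\begin{equation*}
G_{a,b} = \prod_{j=a}^{b-1} g_j \circ f^{j-a}, \qquad G_{a,a} = 1.
\end{equation*}
Since $0 \leq G_{0,n} \leq 1$, the condition \eqref{eqlocal} gives
\begin{equation}\label{eqRlocal}
\cR_r(\cB) = \ress(\cL) \quad \textrm{when $\cB$ is local.}
\end{equation}
Here is the general form of our result.

\begin{thm}\label{thmquant}
Let $\cB$ be an admissible space and let $r$ satisfy \eqref{eqmodule}.
\begin{enumerate}[label=(\alph*)]
\item For every ergodic invariant probability measure $\nu$,
\begin{equation*}
\cR_r(\cB) \geq \exp\p{- \chi^+(\nu) - (r+2d) \min_{i} |\chi_i(\nu)|}.
\end{equation*}
\item If $X$ is the support of an invariant probability measure and if $\cR_r(\cB) < e^{-\chi^+(X)}$, then $X$ is hyperbolic.
\end{enumerate}
\end{thm}

We do not assume that $\cC^\infty(M)$ is dense in $\cB$, and we shall only evaluate norms on smooth functions. For $\psi, G \in \cC^\infty(M)$ and $n \geq 0$, set
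\begin{align*}
\n{\psi}_* & = \sup \Big\{ \Big| \int \varphi \psi \dd x \Big| : \varphi \in \cC^\infty(M), \ \n{\varphi} \leq 1 \Big\}, \\
[G]_n & = \sup \left\{ \n{G \cdot \psi \circ f^n}_* : \psi \in \cC^\infty(M), \ \n{\psi}_* \leq 1 \right\}.
\end{align*}
The number $[G]_n$ is at most the norm of $u \mapsto \cL^n(Gu)$ on $\cB$. It follows from the definitions that
\begin{equation}\label{eqsubm}
[G \cdot G' \circ f^n]_{n+m} \leq [G]_n [G']_m \quad \textrm{and} \quad \Big| \int G \dd x \Big| \leq \n{1} \n{1}_* [G]_n.
\end{equation}
The \emph{localized norm} of $\cL^n$ at $x \in M$ is
\begin{equation*}
N_n(x) = \inf \left\{ [G]_n : G \in \cC^\infty(M), \ G \geq 0, \ G \geq 1 \textrm{ on a neighbourhood of } x \right\}.
\end{equation*}
The function $N_n$ is bounded and upper semicontinuous, and \eqref{eqsubm} gives $N_{n+m}(x) \leq N_n(x) N_m(f^n x)$.

The spectral assumption enters the proof only through the next lemma, which is a reverse form of the second inequality in \eqref{eqsubm}.

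\begin{lm}\label{lmmass}
Let $\sigma$ be such that $\cR_r(\cB) < e^{-\sigma}$, and let $R \geq 1$. There is $C > 0$ such that, for all $n$ and all $g_0,\dots,g_{n-1} \in \cG_R$,
\begin{equation*}
[G_{0,n}]_n \leq C \sum_{0 \leq a \leq b \leq n} e^{-\sigma(a + n - b)} \int G_{a,b} \dd x.
\end{equation*}
\end{lm}

\begin{proof}
Choose $p$ so large that, with $\epsilon = e^{-\sigma p}$, the set $\mathcal{A}$ of products of $p$ operators $\cL g$, $g \in \cG_R$, satisfies $\sup_{A \in \mathcal{A}} \nc{A} < \epsilon/6$. By \eqref{eqmodule} and the Arzel\`a--Ascoli theorem, $\mathcal{A}$ is totally bounded in operator norm. Hence the set of the $A \varphi$, with $A \in \mathcal{A}$ and $\varphi$ smooth of norm at most $1$, is covered by finitely many balls of radius $\epsilon/6$. It is therefore covered by finitely many balls of radius $\epsilon/3$ whose centres $v_1,\dots,v_q$ belong to it, and in particular are smooth. By homogeneity, for every $A \in \mathcal{A}$ and every smooth $\varphi$ there is a decomposition into smooth functions
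\begin{equation}\label{eqdec1}
A \varphi = \varphi' + u, \qquad \n{\varphi'} \leq \epsilon \n{\varphi}, \quad \n{u} + \sup |u| \leq C \n{\varphi}.
\end{equation}

There is a dual decomposition. Write $\langle \varphi, \psi \rangle = \int \varphi \psi \dd x$, and $A^t$ for the transpose of $A$. When $\psi$ is smooth with $\n{\psi}_* \leq 1$, the vector $(\langle v_l, \psi \rangle)_{l \leq q}$ is bounded. So there is a finite set of such functions that contains, for every such $\psi$, an element $\tilde\psi$ with $|\langle v_l, \psi - \tilde\psi \rangle| \leq \epsilon/3$ for all $l$. Then $\n{A^t(\psi - \tilde\psi)}_* \leq 2\epsilon/3 + \epsilon/3$, while $\sup |A^t \tilde\psi| \leq \sup |\tilde\psi|$. Thus, for every $A \in \mathcal{A}$ and every smooth $\psi$,
\begin{equation}\label{eqdec2}
A^t \psi = \psi' + w, \qquad \n{\psi'}_* \leq \epsilon \n{\psi}_*, \quad \sup |w| \leq C \n{\psi}_*,
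\end{equation}
with $\psi'$ and $w$ smooth.

By \eqref{eqsubm}, it is enough to treat $n = mp$. Write $\cL^n G_{0,n} = A_m \cdots A_1$ with $A_i \in \mathcal{A}$. Let $\varphi_0$ and $\psi_m$ be smooth, with $\n{\varphi_0} \leq 1$ and $\n{\psi_m}_* \leq 1$. Using \eqref{eqdec1} and \eqref{eqdec2}, define inductively
\begin{equation*}
A_i \varphi_{i-1} = \varphi_i + u_i, \qquad A_j^t \psi_j = \psi_{j-1} + w_{j-1}.
\end{equation*}
Then
\begin{equation*}
\langle A_m \cdots A_1 \varphi_0, \psi_m \rangle = \langle \varphi_m, \psi_m \rangle + \sum_{i=1}^m \langle u_i, \psi_i \rangle + \sum_{1 \leq i \leq j < m} \langle A_j \cdots A_{i+1} u_i, w_j \rangle.
\end{equation*}
Each of the first $m+1$ terms is $O(\epsilon^m)$, so they are accounted for by the terms $a = b$ in the statement. The term $(i,j)$ of the last sum equals $\int u_i \, G_{ip,jp} \, w_j \circ f^{(j-i)p} \dd x$. Since $G_{ip,jp} \geq 0$, its modulus is at most $C \epsilon^{i + m - j} \int G_{ip,jp} \dd x$.
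\end{proof}

\section{Localized norms along typical orbits}\label{sectyp}

Let $\hat M$ be the space of full orbits $\hat x = (x_i)_{i \in \Z}$, and $\hat f$ the shift on $\hat M$. Every invariant probability measure $\nu$ lifts to an $\hat f$-invariant measure $\hat\nu$, which is ergodic if $\nu$ is. The invertible form of Oseledets' theorem applies to $Df$ over $(\hat f, \hat\nu)$. We fix $\Lambda > 0$ with $\n{(D_x f)^{\pm 1}} \leq e^{\Lambda}$ for all $x$. On the zero vector space, operators have norm $0$ and determinant $1$, and Lebesgue measure is the unit mass.

For $c > 0$ and $\nu$ ergodic, set
\begin{equation}\label{eqdefJ}
\begin{split}
J_c(\nu) & = \frac12 \sum_{i=1}^d \big( \max(\chi_i(\nu),c) + \max(\chi_i(\nu),-c) \big) \\
& = \chi^+(\nu) + \frac12 \sum_{i=1}^d \max(c - |\chi_i(\nu)|, 0).
\end{split}
\end{equation}

\begin{prop}\label{proptyp}
Let $\nu$ be ergodic and $c > 0$. Assume that $\cR_r(\cB) < e^{-\sigma}$, where $\sigma = \chi^+(\nu) + (r+2d)c$. Then
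\begin{equation*}
\inf_{n \geq 1} \frac1n \int \log N_n \dd \nu \leq - J_c(\nu).
\end{equation*}
\end{prop}

We shall apply Lemma \ref{lmmass} to cutoffs placed along a typical orbit. As in \cite{Man}, their radii depend on the return times to a good set, and most of them have a fixed size. One cutoff, in the middle of the orbit, is exponentially small. It is responsible for the difference between $J_c$ and $\chi^+$.

\begin{proof}
\emph{Step 1: return times.} Let $E^1,E^2,E^3$ be the sums of the Oseledets spaces with exponents in $(c,+\infty)$, $[-c,c]$ and $(-\infty,-c)$ respectively. Let $s_1$ and $s_2$ be the sums of the exponents on $E^1$ and $E^2$, and $k = \dim E^2$. Writing $J = J_c(\nu)$, we have
\begin{equation}\label{eqJs}
J = s_1 + \frac{s_2 + kc}{2} \leq s_1 + dc, \qquad \max(s_1, s_1 + s_2) \leq \chi^+(\nu).
\end{equation}

The second derivatives of $f^\ell$ grow at most exponentially with $\ell$. Hence there is $K > 0$, depending only on $f$ and $M$, with the following properties. The number $e^{-K}$ is less than the injectivity radius. For all $x \in M$ and $\ell \geq 1$, the map $F = \exp_{f^\ell x}^{-1} \circ f^\ell \circ \exp_x$ is defined on the ball $|v| \leq e^{-K\ell}$, and on this ball
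\begin{equation}\label{eqlin}
\n{D_v F - A} \leq e^{-\ell} \n{A^{-1}}^{-1}, \qquad \textrm{where } A = D_x f^\ell.
\end{equation}

Fix $\eta \in (0,1)$. By Oseledets' theorem, there are a set $P \subset \hat M$ with $\hat\nu(P) > 1 - \eta$ and constants $C_0$ and $T \in \mathbb{N}$ such that, for $\hat x \in P$ and $\ell \geq T$:
\begin{itemize}
\item the components $v^i \in E^i$ of a vector $v \in T_{x_0} M$ satisfy $|v^i| \leq C_0 |v|$;
\item $|Df^\ell v| \geq 4 |Df^\ell v'|$ for unit vectors $v \in E^i$ and $v' \in E^j$ with $i < j$;
\item $|\det Df^\ell|_{E^i}| \geq e^{(s_i - \eta)\ell}$ for $i = 1,2$.
\end{itemize}
We increase $T$ so that $12 C_0 \leq e^{T}$ and $2^d \leq e^{\eta T}$. At points of $P$ we also use the norm $|v|_0 = \max_i |v^i|$, which satisfies $|v|/3 \leq |v|_0 \leq C_0 |v|$.

By Birkhoff's theorem, there is a set of positive measure of points $\hat x \in P$ whose forward orbit under $\hat f^T$ visits $P$ with a frequency larger than $1 - \eta$. Fix such a point. Let $0 = t_0 < t_1 < \cdots$ be the multiples of $T$ with $\hat f^{t_i} \hat x \in P$, and let $\ell_i = t_{i+1} - t_i$. We take $n = t_p$ and let $p \to + \infty$. Since the frequency exists and is positive, and since $\ell_i \leq 2(\ell_i - T)$ when $\ell_i > T$, we have for large $p$
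\begin{equation}\label{eqreturns}
\max_{i < p} \ell_i = o(n), \qquad \sum_{i < p, \ \ell_i > T} \ell_i \leq 2 \eta n.
\end{equation}

\emph{Step 2: flat sets.} Let $I$ be $\{1\}$ or $\{1,2\}$, and write $\pi v = \sum_{j \in I} v^j$ and $s_I = \sum_{j \in I} s_j$. We give $\bigoplus_{j \in I} E^j$ the product of the Euclidean measures. Call a set $Y$ of tangent vectors \emph{$I$-flat} if $|w - \pi w|_0 \leq |\pi w|_0$ whenever $w$ is the difference of two elements of $Y$. Let $F$ and $A$ be as in \eqref{eqlin}, with $x = x_{t_i}$ and $\ell = \ell_i$. We claim that if $Y$ is a compact $I$-flat subset of the ball $|v| \leq e^{-K \ell_i}$, then $F(Y)$ is $I$-flat and
\begin{equation}\label{eqflat}
\Leb(\pi Y) \leq e^{-(s_I - 3\eta) \ell_i} \Leb(\pi F(Y)).
\end{equation}

Indeed, let $v,v' \in Y$ and $w = v - v'$, and write $F(v) - F(v') = Aw + z$. By \eqref{eqlin} and the choice of $T$,
\begin{equation*}
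|z|_0 \leq \tfrac14 \n{A^{-1}}^{-1} |\pi w|_0 \leq \tfrac14 |A \pi w|_0.
\end{equation*}
The second property of $P$ gives $|A(w - \pi w)|_0 \leq \frac14 |A \pi w|_0$. Hence $F(Y)$ is $I$-flat. Moreover, $|A^{-1} \pi (F(v) - F(v'))|_0 \geq \frac34 |\pi w|_0$, so that $\pi Y$ is the image of $A^{-1} \pi F(Y)$ by a map which is $2$-Lipschitz for $|\cdot|_0$. Such a map multiplies Lebesgue measure by at most $2^d$, and \eqref{eqflat} follows from the third property of $P$.

\emph{Step 3: volumes.} Let $m$ be the index such that $t_m \leq n/2 < t_{m+1}$. Set
\begin{equation*}
\rho_i = e^{-K \ell_i} \textrm{ for } i \neq m, \qquad \rho_m = e^{-K \ell_m - cn/2}.
\end{equation*}
For $0 \leq a \leq b \leq n$, let $V_{a,b}$ be the set of $y \in M$ such that $\operatorname{dist}(f^{t_i - a} y, x_{t_i}) \leq \rho_i$ whenever $a \leq t_i < b$. We claim that, uniformly in $a$ and $b$,
\begin{equation}\label{eqvol1}
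\log \vol V_{a,b} \leq - s_1 (b-a) + 3 \eta n + o(n),
\end{equation}
and that, if $a \leq t_m < b$,
\begin{equation}\label{eqvol2}
\log \vol V_{a,b} \leq - s_1 (b-a) - s_2 \p{\frac n2 - a} - \frac{kcn}{2} + 3 \eta n + o(n).
\end{equation}

If $[a,b)$ contains no return time, then $b - a = o(n)$ and \eqref{eqvol1} is clear. Otherwise, let $t_u$ and $t_{u'}$ be the first and last return times in $[a,b)$, so that $t_u - a$ and $b - t_{u'}$ are $o(n)$. Taking a preimage under $f^{t_u - a}$ multiplies volumes by at most $e^{o(n)}$. It is thus enough to estimate the measure of the set $Y \subset T_{x_{t_u}} M$ that represents $V_{t_u,b}$ in the exponential chart. For $u \leq i \leq u'$, the image of $Y$ at time $t_i$ lies in the ball of radius $\rho_i$, so that Step 2 applies at each return.

The slices of $Y$ on which $(v^2,v^3)$ is constant are $\{1\}$-flat. We apply \eqref{eqflat} to them from time $t_u$ to time $t_{u'}$, and integrate over the bounded set of values of $(v^2,v^3)$. This gives \eqref{eqvol1}.

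For \eqref{eqvol2}, consider a slice $Y'$ of $Y$ on which $v^3$ is constant. It is $\{1,2\}$-flat, and so is its image $Y''$ at time $t_m$. Consequently, the slices of $Y''$ on which $v^2$ is constant are $\{1\}$-flat. They are empty unless $|v^2| \leq C_0 \rho_m$. By \eqref{eqflat} from time $t_m$ to time $t_{u'}$ and Fubini's theorem, the projection of $Y''$ on $E^1 \oplus E^2$ has measure at most
\begin{equation*}
C \rho_m^k e^{-(s_1 - 3\eta)(t_{u'} - t_m)}.
\end{equation*}
By \eqref{eqflat} with $I = \{1,2\}$, the projection of $Y'$ has measure at most $e^{-(s_1 + s_2 - 3\eta)(t_m - t_u)}$ times this quantity. Integrating over $v^3$ and using $t_m = n/2 + o(n)$, we get \eqref{eqvol2}.

\emph{Step 4: choice of the weights.} For $i < p$, choose a smooth function $\beta_i : M \to [0,1]$ which equals $1$ near $x_{t_i}$, is supported in the ball of radius $\rho_i$ around this point, and satisfies $\n{\beta_i}_{\cC^r} \leq C_1 \rho_i^{-r}$. Here $C_1 \geq 1$ depends only on $M$ and $r$. Let $\kappa_i = 1$ if $\rho_i = e^{-KT}$, and $\kappa_i = \rho_i^{-r}$ otherwise. Set $g_{t_i} = \beta_i / \kappa_i$, and $g_j = 1$ when $j$ is not a return time. All these weights belong to $\cG_R$ with $R = C_1 e^{rKT}$, which does not depend on $n$. By the definition of $N_n$ and by \eqref{eqreturns},
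\begin{equation*}
N_n(x_0) \leq [G_{0,n}]_n \prod_{i<p} \kappa_i \leq e^{2rK\eta n} \kappa_m [G_{0,n}]_n, \qquad \kappa_m = e^{rcn/2 + o(n)}.
\end{equation*}
In view of Lemma \ref{lmmass}, we have to bound
\begin{equation*}
\tau_{a,b} = \log \p{\kappa_m e^{-\sigma(a+n-b)} \int G_{a,b} \dd x}.
\end{equation*}

If $a \leq t_m < b$, then $\kappa_m G_{a,b}$ is at most the indicator function of $V_{a,b}$. By \eqref{eqvol2} and \eqref{eqJs},
\begin{align*}
\tau_{a,b} & \leq - Jn - (\sigma - s_1 - s_2) a - (\sigma - s_1)(n-b) + 3 \eta n + o(n) \\
& \leq - Jn + 3\eta n + o(n).
\end{align*}
Otherwise, $a + n - b \geq n/2 - o(n)$. Since $\sigma - s_1 \geq (r+2d)c$, we deduce from \eqref{eqvol1} and \eqref{eqJs} that
\begin{align*}
\tau_{a,b} & \leq \frac{rcn}{2} - s_1 n - (\sigma - s_1)(a + n - b) + 3 \eta n + o(n) \\
& \leq - (s_1 + dc) n + 3 \eta n + o(n) \leq - Jn + 3\eta n + o(n).
\end{align*}
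There are at most $(n+1)^2$ pairs $(a,b)$, and thus
\begin{equation*}
\liminf_{n \to + \infty} \frac1n \log N_n(x_0) \leq - J + (2rK + 3) \eta
\end{equation*}
on a set of positive measure. By Kingman's theorem, the left hand side is almost everywhere equal to the infimum in the statement. Since $K$ does not depend on $\eta$, we may let $\eta$ tend to $0$.
\end{proof}

\section{Volume of dynamical balls}\label{secvol}

Let $B_n(x,\delta)$ be the set of $y \in M$ such that $\operatorname{dist}(f^j y, f^j x) \leq \delta$ for $0 \leq j \leq n$. The localized norms bound the volume of these sets from above, for every orbit.

\begin{lm}\label{lmupper}
Let $X$ be a compact invariant set, $T \geq 1$, and $h : X \to \R$ a continuous function with $\log N_T < h$ on $X$. There are $\delta, C > 0$ such that, for all $x \in X$ and $n \geq 1$,
\begin{equation*}
\vol B_{nT}(x,\delta) \leq C \exp \sum_{t=0}^{n-1} h(f^{tT} x).
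\end{equation*}
\end{lm}

\begin{proof}
For each $z \in X$, there are a smooth $G \geq 0$ and $\delta_z > 0$ such that $G \geq 1$ on the ball $B(z,2\delta_z)$ and $[G]_T \leq e^{h(x)}$ for $x \in X \cap B(z,\delta_z)$. By compactness, there is $\delta > 0$ such that every $x \in X$ admits a smooth $G^x \geq 0$ with $G^x \geq 1$ on $B(x,\delta)$ and $[G^x]_T \leq e^{h(x)}$. The function $\prod_{t<n} G^{f^{tT} x} \circ f^{tT}$ dominates the indicator function of $B_{nT}(x,\delta)$, and we conclude with \eqref{eqsubm}.
\end{proof}

The lower bound does not involve the space $\cB$. Let $x \in M$, $T \geq 1$, and let $E_0$ be a subspace of $T_x M$. Set $y_t = f^{tT} x$ and $E_t = Df^{tT} E_0$. In the decompositions $E_t \oplus E_t^\perp$, the derivative is triangular:
\begin{equation}\label{eqblocks}
D_{y_t} f^T = \begin{pmatrix} A_t & B_t \\ 0 & D_t \end{pmatrix}.
\end{equation}
In the next lemma, $e^{-U_t}$ and $e^{-S_t}$ are, up to constants, the sizes of boxes along $E_t$ and $E_t^\perp$. The boxes may be very small in the middle of the orbit, since only their sizes at the two ends appear in the conclusion.

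\begin{lm}\label{lmlower}
Given $T$, $\delta$ and $H$, there is $C > 0$ with the following property. Let $x$ and $E_0$ be as above. Let $(U_t)_{0 \leq t \leq n}$ and $(S_t)_{0 \leq t \leq n}$ be sequences whose increments are bounded by $H$ in absolute value, and such that
\begin{equation*}
0 \leq U_t \leq S_t \leq 2 U_t, \qquad 4 \n{A_t^{-1}} \leq e^{U_{t+1} - U_t}, \qquad 4 \n{D_t} \leq e^{S_t - S_{t+1}}.
\end{equation*}
Then
\begin{equation*}
\vol B_{nT}(x,\delta) \geq C^{-1} 2^{-dn} e^{-d(U_n + S_0)} \prod_{t=0}^{n-1} |\det A_t|^{-1}.
\end{equation*}
\end{lm}

\begin{proof}
Let $Q_t$ be the product of the closed unit balls of $E_t$ and $E_t^\perp$, with the maximum norm. For a small $\rho > 0$, define
\begin{equation*}
\Phi_t(v,w) = \exp_{y_t}\p{\rho^2 e^{-U_t} v + \rho^3 e^{-S_t} w}, \qquad F_t = \Phi_{t+1}^{-1} \circ f^T \circ \Phi_t.
\end{equation*}
In exponential charts, the derivative of $f^T$ at a point of $\Phi_t(Q_t)$ differs from \eqref{eqblocks} by $O(\rho^2 e^{-U_t})$. Thus, on $Q_t$,
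\begin{equation*}
DF_t = \begin{pmatrix} \tilde A_t + O(\rho^2) & O(\rho e^{U_{t+1} - S_t}) \\ O(\rho e^{S_{t+1} - 2U_t}) & \tilde D_t + O(\rho^2) \end{pmatrix},
\end{equation*}
where $\tilde A_t = e^{U_{t+1} - U_t} A_t$ and $\tilde D_t = e^{S_{t+1} - S_t} D_t$. By assumption, $\n{\tilde A_t^{-1}}$ and $\n{\tilde D_t}$ are at most $1/4$, and all the error terms are $O(\rho)$ with constants depending only on $T$ and $H$. We fix $\rho = \rho(T,\delta,H)$ so that $F_t - \operatorname{diag}(\tilde A_t, \tilde D_t)$, which vanishes at $0$, is $1/4$-Lipschitz on $Q_t$, and so that $\Phi_t(Q_t) \subset B_T(y_t,\delta)$.

We now run the usual graph transform. Let $\Gamma_t \subset Q_t$ be the graph of a $1$-Lipschitz map $\gamma$ defined on the whole unit ball of $E_t$. The first component of $F_t(v,\gamma(v))$ is $v' = \tilde A_t (v + z(v))$, where $z$ is $1/16$-Lipschitz and bounded by $1/16$. By the contraction principle, every $v'$ in the unit ball of $E_{t+1}$ is attained exactly once. The second component is bounded by $1/2$ and is $1/2$-Lipschitz in $v$, while $v \mapsto v'$ expands distances. Hence $F_t(\Gamma_t)$ contains a graph $\Gamma_{t+1} \subset Q_{t+1}$ of the same kind. Moreover, $v \mapsto v'$ multiplies Lebesgue measure by at most $2^d |\det \tilde A_t|$.

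Start from a graph $\Gamma_0$ on which $w$ is constant, and let $k = \dim E_0$. The points of $\Gamma_0$ that stay in the $\Gamma_t$ up to time $n$ are mapped onto $\Gamma_n$. Their $k$-dimensional measure is thus at least a constant times
\begin{equation*}
2^{-dn} \prod_{t<n} |\det \tilde A_t|^{-1} = 2^{-dn} e^{-k(U_n - U_0)} \prod_{t<n} |\det A_t|^{-1}.
\end{equation*}
The chart $\Phi_0$ sends these points into $B_{nT}(x,\delta)$, and its Jacobian is at least $C^{-1} e^{-k U_0 - (d-k) S_0}$. It remains to integrate over $w$.
\end{proof}

As a first consequence, we obtain a lower bound along typical orbits. For diffeomorphisms, it goes back to Young \cite{You}. Let $\mu$ be an invariant probability measure, not necessarily ergodic. For $\hat\mu$-almost every $\hat x$, let $E(\hat x)$ be the sum of the Oseledets spaces with positive exponents, and $\chi^+(x_0)$ the sum of these exponents. We write $A^{(T)}(\hat x)$ and $D^{(T)}(\hat x)$ for the diagonal blocks of $D_{x_0} f^T$ in \eqref{eqblocks}, when $E_0 = E(\hat x)$.

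\begin{lm}\label{lmyoung}
For every $\delta > 0$ and $\mu$-almost every $x$,
\begin{equation*}
\liminf_{n \to + \infty} \frac1n \log \vol B_n(x,\delta) \geq - \chi^+(x).
\end{equation*}
In particular, if $\mu$ is carried by $X$ and $h$ is as in Lemma \ref{lmupper}, then the Birkhoff average of $h$ under $f^T$ is at least $- T \chi^+(x)$ for $\mu$-almost every $x$.
\end{lm}

\begin{proof}
For $L \geq 1$, let $\omega_L = \log \max(1, 4 \n{(A^{(L)})^{-1}}, 4 \n{D^{(L)}})$. The functions $\omega_L/L$ are uniformly bounded, and tend to $0$ almost everywhere as $L \to + \infty$ by Oseledets' theorem. Set $W_t = \sum_{i<t} \omega_L(\hat f^{iL} \hat x)$. Lemma \ref{lmlower} applies with $T=L$, $U_t = 2 W_n + W_t$ and $S_t = 4 W_n - W_t$. It gives
\begin{equation*}
\vol B_{nL}(x_0,\delta) \geq C^{-1} 2^{-dn} e^{-7d W_n} |\det Df^{nL}|_{E(\hat x)}|^{-1}.
\end{equation*}
So the lower limit in the statement is at least $-\chi^+(x_0) - (d \log 2 + 7 d \omega_L^*(\hat x))/L$, where $\omega_L^*$ is the Birkhoff average of $\omega_L$ under $\hat f^L$. As $L \to + \infty$, the error term tends to $0$ in $L^1(\hat\mu)$, hence almost everywhere along a subsequence.
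\end{proof}

This is enough for the first half of Theorem \ref{thmquant}.

\begin{proof}[Proof of Theorem \ref{thmquant}(a)]
If the inequality fails, then Proposition \ref{proptyp} applies with some $c > \min_i |\chi_i(\nu)|$. For this $c$ we have $J_c(\nu) > \chi^+(\nu)$, by \eqref{eqdefJ}. Hence there is $T$ such that $\int \log N_T \dd \nu < - T \chi^+(\nu)$. Since $\log N_T$ is upper semicontinuous, there is a continuous function $h > \log N_T$ on $M$ with $\int h \dd \nu < - T \chi^+(\nu)$. This contradicts Lemma \ref{lmyoung}.
\end{proof}

\section{Uniform hyperbolicity}\label{sechyp}

Under the assumption of Theorem \ref{thmquant}(b), we now know that the Lyapunov exponents on $X$ stay away from $0$. This alone does not make $X$ hyperbolic, since invariant measures need not see an orbit of tangency. To reach all orbits, we use the semi-uniform subadditive ergodic theorem of Schreiber, Sturman and Stark, in the form given by Morris \cite[Appendix A]{Mor}. It states that if $f$ is a continuous map of a compact metric space $X$, and if $a_n : X \to [-\infty,+\infty)$ are upper semicontinuous functions with $a_{n+m} \leq a_n + a_m \circ f^n$, then
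\begin{equation}\label{eqsemi}
\lim_{n \to + \infty} \frac1n \max_X a_n = \sup_{\nu \textrm{ ergodic}} \ \inf_{n \geq 1} \frac1n \int a_n \dd \nu.
\end{equation}
The rest of the argument is based on Pliss times. See \cite{BCS} for a related use of them, to obtain uniform Pesin blocks from the continuity of Lyapunov exponents.

\begin{proof}[Proof of Theorem \ref{thmquant}(b)]
Let $\mu$ be an invariant probability measure with support $X$. Choose $c > 0$ such that $\cR_r(\cB) < \exp(-\chi^+(X) - (r+2d)c)$, and set
\begin{equation*}
\theta = \frac{c}{10(c + 8 \Lambda)}, \qquad \eta = \frac{c \theta}{32}.
\end{equation*}

\emph{Step 1: a volume lemma for all orbits.} Define
\begin{equation*}
j_n^{\pm}(x) = \max_{0 \leq l \leq d} \p{ \log \n{{\textstyle\bigwedge^l} D_x f^n} \pm (d-l) c n}, \qquad j_n = \frac{j_n^+ + j_n^-}{2}.
\end{equation*}
These are subadditive sequences of continuous functions. If $\nu$ is ergodic, then $j_n^\pm/n$ converges $\nu$-almost everywhere to $\sum_i \max(\chi_i(\nu), \pm c)$, so that $j_n/n$ converges to $J_c(\nu)$. By Proposition \ref{proptyp}, the right hand side of \eqref{eqsemi} is non-positive for $a_n = \log N_n + j_n$. We can therefore fix $T$ such that
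\begin{equation*}
\log N_T < \eta T - j_T \textrm{ on } X, \qquad e^{cT/4} \geq 4, \quad e^{\Lambda T} \geq 4, \quad e^{\eta T} \geq 2^d.
\end{equation*}
Lemma \ref{lmupper}, with $h = \eta T - j_T$, gives $\delta, C > 0$ such that for all $x \in X$ and $n \geq 1$
\begin{equation}\label{eqvolumelemma}
\vol B_{nT}(x,\delta) \leq C \exp \sum_{t=0}^{n-1} \p{\eta T - j_T(f^{tT} x)}.
\end{equation}

\emph{Step 2: good and bad times.} For $\hat\mu$-almost every $\hat x$, write $A = A^{(T)}(\hat x)$, $D = D^{(T)}(\hat x)$ and $k = \dim E(\hat x)$. Set
\begin{equation*}
q^\pm(\hat x) = j_T^\pm(x_0) - \log |\det A| \mp (d-k) cT, \qquad q = \frac{q^+ + q^-}{2} = j_T - \log |\det A|.
\end{equation*}
Taking $l = k$ in the definition of $j_T^\pm$, we see that $q^\pm \geq 0$. When $k \geq 1$ and $k \leq d-1$ respectively, the triangular form \eqref{eqblocks} gives
\begin{equation*}
\n{{\textstyle\bigwedge^{k-1}} D f^T} \geq |\det A| \, \n{A^{-1}}, \qquad \n{{\textstyle\bigwedge^{k+1}} D f^T} \geq |\det A| \, \n{D}.
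\end{equation*}
Taking $l = k-1$ in $j_T^+$ and $l = k+1$ in $j_T^-$, we find that $q^+ \geq \log \n{A^{-1}} + cT$ and $q^- \geq \log \n{D} + cT$. Thus
\begin{equation}\label{eqq}
\max(\n{A^{-1}}, \n{D}) \leq e^{2q - cT}.
\end{equation}
The Birkhoff average of $\log |\det A|$ under $\hat f^T$ is $T \chi^+$. By Lemma \ref{lmyoung}, that of $j_T$ is at most $T \chi^+ + \eta T$. Hence the Birkhoff average of $q$ is at most $\eta T$ almost everywhere.

Fix a typical point $\hat x$, and write $q_t, A_t, D_t$ for the values of $q,A,D$ at $\hat f^{tT} \hat x$. Call $t \in \Z$ \emph{bad} if $q_t > cT/4$, and \emph{good} otherwise. Forward and backward Birkhoff averages agree almost everywhere, so the frequency of bad times is at most $4\eta/c = \theta/8$ in both directions. Let $\alpha = cT/4$. Put $w_t = \alpha$ if $t$ is good, and $w_t = -2\Lambda T$ if $t$ is bad. By \eqref{eqq} and the choice of $T$,
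\begin{equation}\label{eqw}
4 \max(\n{A_t^{-1}}, \n{D_t}) \leq e^{-w_t}.
\end{equation}
By the choice of $\theta$, if $I \subset \Z$ is a finite interval in which the proportion of bad times is at most $\theta$, then
\begin{equation}\label{eqsumw}
\tfrac{9}{10} \alpha |I| \leq \sum_{t \in I} w_t \leq \alpha |I|.
\end{equation}

\emph{Step 3: Pliss times.} Let $\cP$ be the set of $t \in \Z$ such that the proportion of bad times is at most $\theta$ in every finite interval containing $t$.

Let $I$ be a non-empty finite interval disjoint from $\cP$. It is covered by finitely many intervals in which the proportion of bad times exceeds $\theta$, and these are disjoint from $\cP$. In a minimal subcover, no integer belongs to three intervals. The union of such a subcover is thus an interval $I' \supset I$, disjoint from $\cP$, in which the proportion of bad times is at least $\theta/2$.

This has two consequences. First, $\cP$ meets every half-line. Otherwise, there would be arbitrarily long intervals containing a fixed integer with a proportion at least $\theta/2$ of bad times, while the frequency of bad times is at most $\theta/8$. Second, if $I$ is the set of integers strictly between two consecutive elements of $\cP$, then $I' = I$, so that $I$ contains at least $\theta |I|/2$ bad times.

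\emph{Step 4: the gaps of $\cP$ are uniformly bounded.} Consider two consecutive elements of $\cP$. After a shift of the indices, they are $0$ and $n-1$. By Step 3,
\begin{equation}\label{eqqlarge}
\sum_{t=0}^{n-1} q_t \geq \frac{c \theta T}{8} (n-2).
\end{equation}

For $0 \leq t \leq n$, let $W_t = \sum_{0 \leq i<t} w_i$ and $W_t' = W_n - W_t$. The estimate \eqref{eqsumw} applies to the intervals $[0,t)$ and $[t,n)$, each of which is empty or meets $\cP$. Define
\begin{equation*}
U_t = \min\p{\tfrac53 \alpha t - W_t, \ W_t'}, \qquad S_t = \min\p{W_t, \ \tfrac52 \alpha (n-t) - W_t'}.
\end{equation*}
The first entries of $U_t$ and $S_t$ lie respectively in $[\frac23,\frac{23}{30}] \alpha t$ and $[\frac{9}{10},1] \alpha t$. The second entries lie respectively in $[\frac{9}{10},1] \alpha (n-t)$ and $[\frac32,\frac85] \alpha (n-t)$. Hence $0 \leq U_t \leq S_t \leq 2 U_t$ and $U_n = S_0 = 0$. The increments of both sequences are bounded in terms of $T$, $c$ and $\Lambda$. Finally, the sequences
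\begin{equation*}
U_t + W_t = \min\p{\tfrac53 \alpha t, W_n} \quad \textrm{and} \quad W_t - S_t = \max\p{0, W_n - \tfrac52 \alpha (n-t)}
\end{equation*}
are non-decreasing, so that $U_{t+1} - U_t \geq - w_t$ and $S_t - S_{t+1} \geq - w_t$. With \eqref{eqw}, all the assumptions of Lemma \ref{lmlower} hold, and
\begin{equation*}
\vol B_{nT}(x_0,\delta) \geq C^{-1} e^{-\eta T n} \prod_{t=0}^{n-1} |\det A_t|^{-1}.
\end{equation*}
Comparing with \eqref{eqvolumelemma}, we find
\begin{equation*}
\sum_{t=0}^{n-1} q_t \leq 2 \eta T n + C = \frac{c \theta T}{16} n + C,
\end{equation*}
where $C$ depends neither on $\hat x$ nor on the gap. Together with \eqref{eqqlarge}, this shows that $n \leq n_0$, for an integer $n_0$ independent of $\hat x$ and of the gap.

\emph{Step 5: the splitting.} Every interval of $n_0$ integers meets $\cP$, and hence satisfies \eqref{eqsumw}. Let $m = n_0 T$. By \eqref{eqw}, we have for $\hat\mu$-almost every $\hat x$
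\begin{equation}\label{equniform}
\n{A^{(m)}(\hat x)^{-1}} \leq \tfrac12, \qquad \n{D^{(m)}(\hat x)} \leq \tfrac12.
\end{equation}
By invariance of $\hat\mu$, these bounds hold along the whole orbit of almost every point.

Let now $\hat x$ be any full orbit in $X$. Each neighbourhood of $\hat x$ contains a set $\{ \hat y : y_{-i} \in O \}$, where $O$ is a neighbourhood of $x_{-i}$, and this set has measure $\mu(O) > 0$. So $\hat x$ is a limit of typical points. By compactness of the Grassmannian bundles, we obtain a $Df$-invariant family of subspaces $E_i^u \subset T_{x_i} M$ for which \eqref{equniform} holds at every time $i$. In particular, $E^u$ is uniformly expanded.

Given $i \in \Z$, let $A_j,B_j,D_j$ now denote the blocks of $Df^m$ at $x_{i+jm}$ relative to $E^u$. The operator
\begin{equation*}
\Theta_i = - \sum_{j \geq 0} (A_j \cdots A_0)^{-1} B_j D_{j-1} \cdots D_0 : (E^u_i)^\perp \to E^u_i
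\end{equation*}
has norm at most $e^{\Lambda m}$ and satisfies $A_0 \Theta_i + B_0 = \Theta_{i+m} D_0$. Its graph $E_i^s$ is thus a complement of $E^u_i$, which $Df^m$ maps onto $E^s_{i+m}$ and which is uniformly contracted. It follows that $E^s_i$ is the set of vectors with bounded forward orbit, so that the family $(E^s_i)$ is $Df$-invariant. The constants do not depend on $\hat x$, and $X$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmanosov} and \ref{thmsupport}]
Theorem \ref{thmsupport} follows from Theorem \ref{thmquant}(b) and \eqref{eqRlocal}. With $X = M$, it shows that (iii) implies (i) in Theorem \ref{thmanosov}. It is clear that (ii) implies (iii).

Assume that $f$ is Anosov, and let $\epsilon > 0$. We apply \cite[Theorem 1]{FRS} to $f^{-1}$. It provides an invertible elliptic pseudodifferential operator $P$ of variable order such that, on the Hilbert space $\mathcal{H} = P^{-1} L^2(M)$, the operator $u \mapsto u \circ f^{-1}$ is the sum of a compact operator and of an operator of norm at most $\epsilon$. If $g$ is smooth, then $P g P^{-1} - g$ has negative order by the calculus of \cite[Appendix A]{FRS}, and is therefore compact on $L^2(M)$. Thus $\mathcal{H}$ is local, with $C = 1$ in \eqref{eqlocal}, and $\ress(\cL) \leq \epsilon \sup |\det Df|^{-1}$ on $\mathcal{H}$. This proves (ii).
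\end{proof}

\begin{rmq}
Other weights reduce to the one considered here. If $g$ is smooth and does not vanish, then \eqref{eqlocal} gives $\ress(\cL) \leq \ress(\cL g)/\min |g|$ on every local space. Hence the conclusion of Theorem \ref{thmsupport} holds as soon as $\ress(\cL g) < e^{-\chi^+(X)} \min |g|$.
\end{rmq}

\section{Examples}\label{secex}

\subsection{Spaces of functions}

For expanding maps, one works with functions rather than distributions, and $\ress(\cL)$ on $\cC^k(M)$ tends to $0$ as $k \to + \infty$ \cite{Rue}. This also has a converse, for which no assumption on the invariant measures is needed.

\begin{cor}
If there is an admissible space $\cB \subset L^\infty(M)$ with $\cR_r(\cB) < e^{-\chi^+(M)}$, then $f$ is expanding.
\end{cor}

\begin{proof}
The inclusion is continuous by the closed graph theorem, so that $\n{\psi}_* \leq C \n{\psi}_{L^1}$. Hence $\sup |\cL^n G| \leq C [G]_n$ for every smooth $G$. Evaluating at $f^n x$, we get $N_n(x) \geq C^{-1} |\det D_x f^n|^{-1}$. With $c$ as in \S \ref{sechyp} for $X=M$, Proposition \ref{proptyp} gives $\sum_i \chi_i(\nu) \geq J_c(\nu)$ for every ergodic $\nu$. By \eqref{eqdefJ}, all the exponents are at least $c$. We conclude by applying \eqref{eqsemi} to $a_n = \log \n{(Df^n)^{-1}}$.
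\end{proof}

\subsection{Optimality of the threshold}

Let $s > 0$, and let $\mathbb{D}$ be the open unit disc in $\mathbb{S}^2 = \R^2 \cup \{\infty\}$. We use a metric which is Euclidean on $\mathbb{D}$. Choose a smooth vector field $Z$ such that $Z(x,y) = (sx,y^3)$ on $\mathbb{D}$, $Z(z) = z$ for large $|z|$, and $Z(z) \cdot z > 0$ for $z \neq 0$. Let $f$ be its time-one map. The set $X = \{0\}$ supports an invariant measure, it is not hyperbolic, and $\chi^+(X) = s$. All the other points converge to the sink $\infty$.

Fix an integer $k \geq s + 1$, and let $\cB$ be the space of $u \in H^{-k}(\mathbb{S}^2)$ whose restriction to $\mathbb{D}$ is bounded. It is a closed subspace of $L^\infty(\mathbb{D}) \times H^{-k}$. It is admissible because $f^{-1}(\mathbb{D}) \subset \mathbb{D}$, and it is local because \eqref{eqlocal} holds on both factors. Let $\beta : \mathbb{S}^2 \to [0,1]$ be smooth, supported in $\mathbb{D}$ and equal to $1$ near $0$. We split $u = \beta u + (1-\beta) u$.

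Since $\operatorname{div} Z \geq s$ on $\mathbb{D}$, the operator $u \mapsto \cL^n(\beta u)$ has norm at most $e^{-sn}$ from $\cB$ to $L^\infty(\mathbb{D})$. It is compact from $\cB$ to $H^{-k}$, because it takes its values in $L^\infty(\mathbb{S}^2)$.

For large $n$, the distribution $\cL^n((1-\beta)u)$ vanishes on $\mathbb{D}$. On the support of $1 - \beta$, we have $\n{Df^n} \leq C e^{-n}$ and $|\det Df^n| \geq C^{-1} e^{-2n}$. By the chain rule,
\begin{equation*}
\n{(1-\beta) \, \psi \circ f^n}_{H^k} \leq C e^{(1-k)n} \n{\psi}_{H^k} + C_n \n{\psi}_{H^{k-1}}.
\end{equation*}
By duality, $u \mapsto \cL^n((1-\beta)u)$ is within $C e^{(1-k)n}$ of a compact operator on $H^{-k}$.

Altogether, $\nc{\cL^n} \leq C e^{-sn}$ on $\cB$. With Theorem \ref{thmsupport}, this gives $\ress(\cL) = e^{-\chi^+(X)}$. Thus the strict inequality in Theorem \ref{thmsupport} cannot even be replaced by a weak one.

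\subsection{Non-hyperbolic toral automorphisms}

Let $f$ be an ergodic automorphism of $\R^d/\Z^d$ which is not hyperbolic. Such maps exist for $d = 4$. The operator $\cL$ permutes the Fourier modes according to a matrix $A \in \mathrm{GL}_d(\Z)$. By Katznelson's lemma \cite{Kat}, the stable and unstable components of $\xi \in \Z^d \setminus \{0\}$ have norm at least $C^{-1} |\xi|^{-d}$. Hence there is $\lambda > 1$ such that $|A^n \xi| \geq C^{-1} \lambda^{|n|} |\xi|^{-d}$ for all $n \in \Z$.

In each non-zero orbit of $A$ in $\Z^d$, choose a point $\xi_0$ of minimal norm and set $n(A^j \xi_0) = j$. Set also $n(0) = 0$. Then $\lambda^{|n(\xi)|} \leq C |\xi|^{d+1}$ for $\xi \neq 0$. For every $\epsilon > 0$, the formula
\begin{equation*}
\n{u}^2 = \sum_{\xi \in \Z^d} \epsilon^{2 n(\xi)} |\hat u(\xi)|^2
\end{equation*}
therefore defines a Hilbert space between $\cC^\infty$ and $\mathcal{D}'$. On the orthogonal complement of the constants, $\cL$ has norm $\epsilon$, so that $\ress(\cL) \leq \epsilon$. Hence Theorem \ref{thmanosov} would be false without a condition on multiplication operators.

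\begin{rmq}
We leave three questions open. First, we do not know whether Theorem \ref{thmanosov} holds for all admissible spaces, that is, whether $\cR_r(\cB)$ can be replaced by $\ress(\cL)$ in Theorem \ref{thmquant}(b). Second, the proof of Proposition \ref{proptyp} uses that the cost of a cutoff is polynomial in the inverse of its radius. It does not cover spaces of ultradifferentiable functions or ultradistributions, such as the one in \cite{Jez}. Third, for a dissipative map we control the supports of the invariant measures, but not the whole non-wandering set, so that we do not obtain Axiom A.
\end{rmq}

\end{document}
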